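\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Brownian hard rods in a deep periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian asymmetric simple exclusion process consists of hard rods of length $\sigma$ which diffuse in a sinusoidal potential of period one under a constant force. We determine its behavior when the barriers are high and there is less than one rod per well. For $\frac12\le\sigma<1$ the rods converge to the asymmetric simple exclusion process. For $0<\sigma<\frac12$ they converge to a different integrable system, the two-sided pushing process of Alimohammadi, Karimipour and Khorrami. At density $\rho$, the current is asymptotically proportional to $\rho(1-\rho)$ in the first case and to $\rho/(1-\rho)$ in the second. We prove these formulas, and the corresponding hydrodynamic limits, with no restriction on the number of rods relative to the height of the barriers.
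\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

The asymmetric simple exclusion process (ASEP) is the standard model of driven single-file transport. Its physical justification is that a diffusing particle in a deep periodic potential hops between wells at the rates computed by Kramers \cite{Kra}, and that two particles should not fit in one well. To test this picture, Lips, Ryabov and Maass \cite{LRM18,LRM19} introduced the \emph{Brownian asymmetric simple exclusion process} (BASEP), in which hard rods are dragged through a cosine potential. In their simulations the current is close to that of ASEP only for a limited range of rod lengths. Short rods carry even more current than independent particles, an effect which they attribute to the lower barrier for leaving a doubly occupied well.

This leaves a basic question. For which rod lengths does BASEP become ASEP as the barriers grow, and what does it become otherwise? To our knowledge the model has been studied only by simulation and approximation. Without the potential, a change of coordinates reduces hard rods to independent particles \cite{Ros}. The potential destroys this reduction, and no formula is known for the stationary state of the driven system.

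We answer the question for every rod length and every density below one rod per well. The threshold is half a period. Below it, doubly occupied wells are still too short-lived to be seen, but they transmit a push through a whole row of rods.

For a fixed number of rods this is a problem about metastability. Sharp transition rates for reversible diffusions go back to \cite{BEGK}. We use convergence of Dirichlet forms, in the spirit of \cite{PSV}; the fact that successive saddles act as resistors in series also appears in \cite{AJV}. Such results do not give the current of a long system at a fixed large barrier. A long system always has places where the lattice description fails, and rods may move exponentially faster there. We control these places by comparing the rods with a system of rigid blocks whose jump times are exactly Poissonian. The passage to large scales then combines attractiveness, which underlies the hydrodynamic limit of ASEP \cite{Rez}, with a probabilistic version of the monotone scheme argument of \cite{BS}.

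\subsection{The model}

\subsubsection{Hard rods in a tilted periodic potential}

Fix a rod length $\sigma\in(0,1)$ and a force $f\in\rr$, and let $U(x)=\sin^2(\pi x)$. We place $N\ge2$ rods on a ring of integer length $L>N$. After lifting to the line, the configuration space is
\[
\cX=\{x\in\rr^{\zz}:\ x_{i+N}=x_i+L,\ \ x_{i+1}-x_i\ge\sigma\ \text{ for all }i\},
\]
which we regard as a convex polyhedron in $\rr^N$. The potential is $\kappa U$, and we measure time in units of the Kramers time $\theta=e^\kappa/(\pi\kappa)$. BASEP is the $\cX$-valued solution of
\begin{equation}\label{e.sde}
dX_i=\theta\big(f-\kappa U'(X_i)\big)\,dt+\sqrt{2\theta}\,dB_i+d\Lambda_{i-1}-d\Lambda_i .
\end{equation}
Here $B_1,\dots,B_N$ are independent Brownian motions, and $\Lambda_i$ is continuous, nondecreasing, and grows only when $X_{i+1}-X_i=\sigma$. The indices of $B$ and $\Lambda$ are taken modulo $N$. This is normal reflection in a convex domain, so there is a unique strong solution \cite{Tan}.

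Modulo integer translations, $X$ is a nondegenerate diffusion on a compact connected set. Summing \eqref{e.sde} over $i$ and applying the ergodic theorem shows that the \emph{speed}
\[
v(\kappa,N,L)=\lim_{t\to\infty}X_0(t)/t
\]
exists almost surely and in $L^1$, and is deterministic. The stationary current is $(N/L)\,v(\kappa,N,L)$.

Write $H(x)=\sum_{i=1}^NU(x_i)$, $\Sigma x=\sum_{i=1}^Nx_i$ and $z=\int_0^1e^{-\kappa U}$. The lifted process is symmetric with respect to the infinite measure
\[
\mu_\kappa(dx)=z^{-N}e^{-\kappa H(x)+f\Sigma x}\,dx\quad\text{on }\cX,
\]
and its Dirichlet form is $\cE_\kappa(F)=\theta\int|\nabla F|^2d\mu_\kappa$; see \cite{Che}. Let $\Omega$ be the set of integer points of $\cX$. These are the configurations in which the rods sit at the bottoms of distinct wells. We write $[x]$ for the vector of integers nearest to the coordinates of $x$, and $Q_y=\{x\in\cX:[x]=y\}$. \emph{Local equilibrium at $y\in\Omega$} means $\mu_\kappa$ conditioned on $Q_y$.

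\subsubsection{Two lattice gases}

A \emph{cluster} of $y\in\Omega$ is a maximal family of particles on consecutive sites. Let $Y$ be the following Markov chain on $\Omega$. For each cluster and each $m$ not exceeding its size, the $m$ rightmost particles of the cluster step together to the right at rate $r_m^+$, and the $m$ leftmost ones step together to the left at rate $r_m^-$. The rates are
\begin{equation}\label{e.rates}
r^\pm_m=
\begin{cases}
e^{\pm f/2}\,\mathbf 1_{m=1}, & \frac12\le\sigma<1,\\[4pt]
\Big(\sum_{k=1}^m e^{\mp f(k-1/2)}\Big)^{-1}, & 0<\sigma<\frac12 .
\end{cases}
\end{equation}
In the first case $Y$ is ASEP. In the second it belongs to the family of two-sided pushing processes solved by the Bethe ansatz in \cite{AKK}, which generalizes the drop-push model of \cite{SRB}.

In both cases $r_m^\pm$ is nonincreasing in $m$ and $r_m^-=e^{-fm}r_m^+$. Thus $Y$ is symmetric with respect to $\mu(y)=e^{f\Sigma y}$. An isolated particle has speed
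\[
v_0=2\sinh(f/2),
\]
and in the second case $r_m^+-r_m^-=v_0$ for every $m$.

\subsection{Main results}

We begin with a fixed number of rods.

\begin{thm}\label{t.finite}
Fix $N<L$ and $y\in\Omega$, and start $X$ from local equilibrium at $y$. As $\kappa\to\infty$, the finite-dimensional distributions of $[X]$ converge to those of $Y$ started at $y$.
\end{thm}

Our main result is the current--density relation.

\begin{thm}\label{t.current}
Let $\kappa\to\infty$ and $N\to\infty$, at arbitrary relative rates, with $N/L\to\rho\in(0,1)$. Then
\[
\frac NL\,v(\kappa,N,L)\longrightarrow j(\rho):=
\begin{cases}
v_0\,\rho(1-\rho), & \frac12\le\sigma<1,\\[3pt]
v_0\,\rho/(1-\rho), & 0<\sigma<\frac12 .
\end{cases}
\]
\end{thm}

In particular, the conclusion applies when the thermodynamic limit is taken first, as an upper or lower limit, and the barrier is raised afterwards.

The same current governs nonuniform profiles. For a spacing $p>1$, put $V(p)=p\,j(1/p)$. Let $u_0:\rr\to\rr$ be Lipschitz, with
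\[
u_0(x+1)=u_0(x)+\ell,\qquad 1<a_-\le u_0'\le a_+ .
\]
Let $u$ be the viscosity solution of
\begin{equation}\label{e.hj}
\partial_tu=V(\partial_xu),\qquad u(0,\cdot)=u_0 .
\end{equation}
Its slopes remain in $[a_-,a_+]$, so the values of $V$ outside this interval are irrelevant. Equation \eqref{e.hj} is the Lagrangian form of $\partial_t\rho+\partial_xj(\rho)=0$, which is Burgers' equation when $\sigma\ge\frac12$.

\begin{thm}\label{t.hydro}
Let $\kappa\to\infty$ and $N\to\infty$, at arbitrary relative rates, with $L/N\to\ell$. Take deterministic initial conditions such that $\max_{0\le i\le N}|N^{-1}X_i(0)-u_0(i/N)|\to0$. Then, for every $t_0>0$,
\[
\sup_{t\le t_0}\ \max_{0\le i\le N}\big|N^{-1}X_i(Nt)-u(t,i/N)\big|\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

\begin{rem}
As observed in \cite{LRM18}, replacing $X_i$ by $X_i-i\lfloor\sigma\rfloor$ reduces longer rods to the fractional part of their length, and rods of length zero are independent particles up to relabeling. So the limiting speed is $v_0$, $v_0/(1-\rho)$ or $v_0(1-\rho)$ according as $\sigma=0$, $0<\sigma<\frac12$ or $\frac12\le\sigma<1$. We do not treat densities $\rho\ge1$, and we make no claim about the exact current at finite $\kappa$.
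\end{rem}

Constants below may always depend on $\sigma$ and $f$. We will use two symmetries. Adding an integer to every coordinate preserves \eqref{e.sde}, and the \emph{mirror image} $(-X_{-i})_{i\in\zz}$ solves \eqref{e.sde} with force $-f$.

\section{Comparison and displacement bounds}

In this section we show that a rod moves at bounded speed, uniformly in $\kappa$ and $N$. Call $Z$ a \emph{supersolution} if its gaps are at least $\sigma$ and it satisfies \eqref{e.sde}, with its own collision terms $\Lambda_i'$, after a nondecreasing c\`adl\`ag term has been added to each coordinate.

\begin{lem}\label{l.comp}
Let $X$ be a solution and $Z$ a supersolution.
\begin{enumerate}
\item If they live on the same ring, use the same Brownian motions, and $X(0)\le Z(0)$, then $X(t)\le Z(t)$ for all $t$.
\item Suppose that they live on possibly different rings and use the same $B_i$ for $|i|<n$. If $X_i(0)\le Z_i(0)$ for $|i|<n$, and $X_{\pm n}\le Z_{\pm n}$ on $[0,T]$, then $X_i\le Z_i$ on $[0,T]$ for $|i|<n$.
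\end{enumerate}
\end{lem}

\begin{proof}
Let $D_i=(X_i-Z_i)^+$, and sum over one period in the first case and over $|i|<n$ in the second. The Brownian terms cancel, and the additional terms of $Z$ can only decrease $D_i$. Hence
\[
\tfrac12\,d\sum_iD_i^2\le\theta\kappa\|U''\|_\infty\sum_iD_i^2\,dt+\sum_i(D_{i+1}-D_i)(d\Lambda_i-d\Lambda_i').
\]
In the second case the last sum runs over $-n\le i<n$, and we have used $D_{\pm n}=0$. When $\Lambda_i$ grows, the $i$th gap of $X$ is minimal, so $D_{i+1}\le D_i$. When $\Lambda_i'$ grows, $D_{i+1}\ge D_i$. The last sum is therefore nonpositive, and Gronwall's lemma gives $D\equiv0$.
\end{proof}

Since $U(x+\frac12)=1-U(x)$, Laplace's method gives
\begin{equation}\label{e.laplace}
z\sim(\pi\kappa)^{-1/2},\qquad\int_0^1e^{\kappa U}=e^\kappa z,\qquad\theta\sim e^\kappa z^2 .
\end{equation}

\begin{prop}\label{p.apriori}
Let $1<a_0\le a_1$. There is $C_0=C_0(a_0,a_1)$ such that the following holds for $\kappa,N\ge C_0$. If all the spacings $X_{i+1}(0)-X_i(0)$ lie in $[a_0,a_1]$, then for every $i$ and every $T\ge1$,
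\[
\ee\exp\Big(\sup_{t\le T}|X_i(t)-X_i(0)|\Big)\le e^{C_0T}.
\]
\end{prop}

\begin{proof}
By mirror symmetry it suffices to bound displacements to the right. Choose an integer $M$ with $a_0M\ge M+4$. For $N\ge M^2$ we can divide the rods periodically into consecutive blocks of sizes $M_b\in\{M,M+1\}$, $b\in\zz$. Let $i_b$ be the first index of block $b$. We will build a supersolution
\[
Z_{i_b+k}=P_b+k+\Xi_{b,k},\qquad0\le k<M_b,
\]
with $P_b\in\zz$, $|\Xi_{b,k}|\le\frac12$ and $P_{b+1}\ge P_b+M_b+1$. The last condition leaves an empty well between consecutive blocks, so they never touch.

\emph{Motion inside a block.} Let $\Xi_b$ have the drift of \eqref{e.sde} and be driven by the Brownian motions of block $b$, in the polytope
\[
\{\xi\in[-\tfrac12,\tfrac12]^{M_b}:\ \xi_{k+1}-\xi_k\ge\sigma-1\}.
\]
It is killed on the faces $\{\xi_k=\frac12\}$ and normally reflected on all the others. This killed process is symmetric and has compact resolvent. Let $\gamma_b$ be its principal eigenvalue. Multiplying the symmetrizing measure by a nonnegative principal eigenfunction, and normalizing, gives a quasi-stationary distribution. Under it the lifetime is exactly exponential with rate $\gamma_b$. (This standard device is also used in \cite{LLLP}.)

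We claim that $\gamma_b\le\gamma$ for a constant $\gamma=\gamma(M)$ and all large $\kappa$. In the Rayleigh quotient take the test function $\prod_k\omega(\xi_k)$, where $\omega=1$ on $[-\frac12,0]$ and
\[
\omega(\xi)=\int_\xi^{1/2}e^{\kappa U}\Big/\int_0^{1/2}e^{\kappa U}\qquad\text{on }[0,\tfrac12].
\]
With the normalization $z^{-M_b}$, its squared norm tends to $1$. By \eqref{e.laplace}, its energy is at most $C\theta/(e^\kappa z^2)\le C'$. This proves the claim.

Start $\Xi_b$ from the quasi-stationary distribution, and restart it from an independent sample whenever it is killed. The killing times of the blocks in one period are then independent Poisson processes with rates at most $\gamma$.

\emph{Motion of the blocks.} Set $P_b(0)=\lceil X_{i_{b+1}}(0)\rceil+1$. Then
\[
X(0)\le Z(0)\le X(0)+C,\qquad P_{b+1}(0)-P_b(0)\ge a_0M-1\ge M_b+2 .
\]
When $\Xi_b$ is killed, increase $P_b$ by one. Also move the blocks ahead of it by one, as far along as is needed to preserve the empty wells.

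Integer translations do not affect the equations for the $\Xi_b$. Reflection at $\xi_k=-\frac12$ pushes to the right. A restart moves each rod to the right as well, since it puts the rod in the next well. So $Z$ is a supersolution, and $X\le Z$ by Lemma \ref{l.comp}.

Choose constants $c_b$ with $c_{b+1}-c_b=M_b+1$, and let $S_b=P_b-c_b$. A killing in block $b$ replaces $S_{b'}$ by $\max(S_{b'},S_b+1)$ for all $b'\ge b$. Tracing these updates backwards, we find that either $S_b(T)=S_b(0)$, or
\[
S_b(T)=S_{b_1}(0)+k
\]
for some sequence of $k\ge1$ killings, at increasing times, in blocks $b_1\le\dots\le b_k\le b$. Since $S_b(0)-S_{b_1}(0)\ge b-b_1$, such a sequence satisfies $b-b_1\le k$ and $S_b(T)-S_b(0)\le k$.

There are at most $\binom{2k}{k}\le4^k$ choices of blocks. For each choice, the expected number of sequences of times is at most $(\gamma T)^k/k!$, even if some blocks agree modulo the period. Hence
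\[
\ee\,e^{P_b(T)-P_b(0)}\le\sum_{k\ge0}\frac{(4e\gamma T)^k}{k!}=e^{4e\gamma T}.
\]
As $P_b$ is nondecreasing, the proposition follows.
\end{proof}

\section{Metastability for finitely many rods}

Throughout this section $N$ and $L$ are fixed. We first describe the lowest passes between the points of $\Omega$, and then show that they determine the limiting Dirichlet form.

\subsection{The network of saddles}

Let $e_i$ be the unit vector which moves rod $i$ and its periodic copies. A \emph{saddle} is a point of $\cX$ of the form $s=y+\frac12e_i$ with $y\in\zz^N$. We view it as an edge from $y$ to $y+e_i$, with conductance $e^{f\Sigma s}$. The endpoints need not belong to $\cX$. All saddles have $H(s)=1$.

If $\sigma>\frac12$, the two gaps next to the half-integer coordinate of a saddle are at least $\frac32$. Both endpoints are then in $\Omega$, and the saddles are exactly the jumps of ASEP.

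If $\sigma\le\frac12$, these gaps may equal $\frac12$, so an endpoint can have one doubly occupied site, say $y_i=y_{i+1}$. Exactly two saddles meet at such a vertex, namely $y-\frac12e_i$ and $y+\frac12e_{i+1}$. Since $N<L$, following saddles in either direction leads to $\Omega$. The saddles therefore split into disjoint \emph{chains}
\[
y,\quad y+e_i,\quad y+e_i+e_{i+1},\quad\dots,\quad y'=y+e_i+\dots+e_{i+m-1},
\]
where $y,y'\in\Omega$ and $i,\dots,i+m-1$ are the $m$ rightmost particles of a cluster of $y$. The effective conductance of the chain is
\begin{equation}\label{e.series}
\Big(\sum_{k=1}^me^{-f(\Sigma y+k-1/2)}\Big)^{-1}.
\end{equation}
This equals $\mu(y)r_m^+$ if $\sigma<\frac12$ or $m=1$. Call a chain \emph{open} in these cases, counting each saddle as an open chain when $\sigma>\frac12$. The Dirichlet form of $Y$ is then
\[
\cE(\varphi)=\sum_{\text{open chains}}\mu(y)\,r_m^+\,\big(\varphi(y')-\varphi(y)\big)^2 .
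\]

\begin{lem}\label{l.path}
The endpoints of an open chain are joined by a polygonal path in the interior of $\cX$ which passes through the saddles of the chain in order. It crosses each saddle along the direction of its half-integer coordinate, and $H<1$ at all its other points.
\end{lem}

\begin{proof}
For $m=1$ take the straight segment. Otherwise choose $\sigma<\sigma'<\frac12$. To pass from one saddle to the next we must move two rods from $(a-\frac12,a)$ to $(a,a+\frac12)$, for an integer $a$, while the other rods stay at other integers.

First move the left rod to $a-\sigma'$. Then move both rods together, through the points $(a+t,a+t+\sigma')$ with $-\sigma'\le t\le0$. Finally move the right rod to $a+\frac12$. On the middle segment,
\[
H=1-\cos(\pi\sigma')\cos\big(\pi(2t+\sigma')\big)\le1-\cos^2(\pi\sigma')<1 .
\]
On all other segments only one rod is away from an integer.
\end{proof}

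\subsection{Convergence of the Dirichlet forms}

For finitely supported $g:\Omega\to\rr$, let $\hat g=\sum_yg(y)\mathbf 1_{Q_y}$. Norms and inner products are taken in $L^2(\mu_\kappa)$ or $\ell^2(\mu)$, as appropriate. Every $y\in\Omega$ is interior to $\cX$, so $\mu_\kappa(Q_y)\to\mu(y)$.

\begin{prop}\label{p.forms}
For every $\alpha>0$ and every finitely supported $g$, as $\kappa\to\infty$,
\[
\min_F\big\{\cE_\kappa(F)+\alpha\|F\|^2-2\langle\hat g,F\rangle\big\}
\longrightarrow
\min_\varphi\big\{\cE(\varphi)+\alpha\|\varphi\|^2-2\langle g,\varphi\rangle\big\}.
\]
\end{prop}

\begin{proof}
\emph{Upper bound for $\sigma\ne\frac12$.} The chain $Y$ has bounded rates, so it suffices to consider finitely supported $\varphi$. Extend $\varphi$ harmonically to the interior vertices of the chains, and by zero to the rest of $\zz^N$.

Let $\chi$ be the continuous function which equals $0$ on $(-\infty,\frac38]$ and $1$ on $[\frac58,\infty)$, and whose derivative is proportional to $e^{\kappa U}$ in between. Put $\psi(x)=\chi(x+1)-\chi(x)$ and
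\begin{equation}\label{e.test}
F(x)=\sum_{y\in\zz^N}\varphi(y)\prod_{j=1}^N\psi(x_j-y_j).
\end{equation}
Then $\|F\|\to\|\varphi\|$ and $\langle\hat g,F\rangle\to\langle g,\varphi\rangle$. Moreover,
\[
\partial_iF(x)=\sum_y\big(\varphi(y+e_i)-\varphi(y)\big)\,\chi'(x_i-y_i)\prod_{j\ne i}\psi(x_j-y_j).
\]
By \eqref{e.laplace}, the measure $\theta z^{-1}(\chi')^2e^{-\kappa U}dx$ converges to $\delta_{1/2}$, while $z^{-1}e^{-\kappa U}dx$ converges to counting measure on $\zz$. Since $\cX$ is closed,
\[
\limsup_{\kappa\to\infty}\cE_\kappa(F)\le\sum_{s=y+e_i/2\,\in\cX}e^{f\Sigma s}\big(\varphi(y+e_i)-\varphi(y)\big)^2=\cE(\varphi),
\]
where the equality follows from \eqref{e.series}.

\emph{Upper bound for $\sigma=\frac12$.} We must remove the contribution of the chains with $m\ge2$. Consider one going from $y$ to $y'$ which first moves rod $i$, and put $a=y_{i+1}$. Assign the value $\varphi(y')$ to all its interior vertices except the first. In \eqref{e.test}, replace the coefficient of the first interior vertex by the function
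\[
\varphi(y)+\big(\varphi(y')-\varphi(y)\big)\,\zeta(x_i+x_{i+1}-2a),
\]
where $\zeta$ is smooth, equal to $0$ on $(-\infty,-\frac14]$ and equal to $1$ on $[\frac14,\infty)$. Near each saddle of this chain, the coefficients of the two endpoints now agree. These saddles therefore contribute nothing in the limit.

The gradient acquires an additional bounded term, involving $\zeta'$. On its support, $|x_i+x_{i+1}-2a|\le\frac14$ and $d:=x_{i+1}-x_i\in[\frac12,\frac54]$. There
\[
U(x_i)+U(x_{i+1})=1-\cos(\pi d)\cos\big(\pi(x_i+x_{i+1}-2a)\big)\ge1+c\,(d-\tfrac12)
\]
for some $c>0$. So the energy of this term is at most $C\theta z^{-2}e^{-\kappa}/\kappa=O(1/\kappa)$. Only finitely many chains are involved, and again $\limsup\cE_\kappa(F)\le\cE(\varphi)$.

\emph{Lower bound.} Let $F=F_\kappa$ be the minimizer. Comparison with the zero function shows that $\cE_\kappa(F)$ and $\|F\|$ are bounded. Let $\nu$ be the probability measure on $[-\kappa^{-1/4},\kappa^{-1/4}]^N$ with density proportional to $e^{-\kappa H}$, and set
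\[
\bar F(x)=\int F(x+\xi)\,\nu(d\xi).
\]
On $y+\operatorname{supp}\nu$, for $y\in\Omega$, the density of $\mu_\kappa$ with respect to the translate of $\nu$ is $(1+o(1))\mu(y)$. The rest of $Q_y$ has measure $o(1)$. Thus any subsequence has a further subsequence along which $\bar F(y)\to\varphi(y)$ for every $y\in\Omega$, and Cauchy--Schwarz gives
\[
\liminf\|F\|\ge\|\varphi\|,\qquad\langle\hat g,F\rangle\to\langle g,\varphi\rangle .
\]
It remains to prove that $\liminf\cE_\kappa(F)\ge\cE(\varphi)$.

Fix finitely many open chains and the paths given by Lemma \ref{l.path}. Choose $\delta<\frac18$ so that, at each of their saddles $s$, the path contains the segment from $s-\delta e_i$ to $s+\delta e_i$. Let $R_s$ be the sum of this segment and $\operatorname{supp}\nu$. For large $\kappa$ these boxes are disjoint and contained in $\cX$.

Apply Cauchy--Schwarz on each line in the direction $e_i$, with weight $e^{-\kappa U(t)+ft}$, and use
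\[
\int_{|t-s_i|\le2\delta}e^{\kappa U(t)-ft}\,dt\sim e^\kappa z\,e^{-fs_i}.
\]
After averaging with respect to $\nu$, we obtain
\begin{equation}\label{e.saddle}
e^{f\Sigma s}\big(\bar F(s+\delta e_i)-\bar F(s-\delta e_i)\big)^2\le(1+o(1))\,\theta\int_{R_s}|\nabla F|^2d\mu_\kappa .
\end{equation}
On a neighborhood of the remaining parts of the paths, $H\le1-c$ for some $c>0$. At any point $x$ of those parts,
\[
|\nabla\bar F(x)|^2\le\int|\nabla F(x+\xi)|^2\,\nu(d\xi)\le Ce^{(1-c)\kappa}\,\theta^{-1}\cE_\kappa(F)\longrightarrow0 .
\]
Hence, along each chain, the increments in \eqref{e.saddle} add up to $\varphi(y')-\varphi(y)+o(1)$. By Cauchy--Schwarz and \eqref{e.series}, the boxes of this chain carry energy at least
\[
\mu(y)\,r_m^+\,\big(\varphi(y')-\varphi(y)\big)^2-o(1).
\]
Sum over the chosen chains, and then let their family increase to all open chains.
\end{proof}

\subsection{Proof of Theorem \ref{t.finite}}

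Let $P_t^\kappa$ and $P_t$ be the semigroups of $X$ and $Y$. The two minima in Proposition \ref{p.forms} are the negatives of the Laplace transforms of $\langle\hat g,P_t^\kappa\hat g\rangle$ and $\langle g,P_tg\rangle$. These functions of $t$ are bounded, continuous and nonincreasing, so convergence of the transforms implies pointwise convergence. By polarization,
\[
\langle\hat h,P^\kappa_t\hat g\rangle\to\langle h,P_tg\rangle
\]
for finitely supported $g$ and $h$. Since $\|P_t^\kappa\hat g\|^2=\langle\hat g,P^\kappa_{2t}\hat g\rangle$, we also have $\|P^\kappa_t\hat g-\hat h\|\to\|P_tg-h\|$.

Write $G_\kappa\rightsquigarrow G$ if $\|G_\kappa-\hat h\|\to\|G-h\|$ for every finitely supported $h$. The semigroups are contractions, so approximating $G$ by finitely supported functions shows that $G_\kappa\rightsquigarrow G$ implies
\[
P^\kappa_tG_\kappa\rightsquigarrow P_tG\qquad\text{and}\qquad\mathbf 1_{Q_y}G_\kappa\rightsquigarrow\mathbf 1_{\{y\}}G .
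\]
Alternating these operations shows that $\pp([X(t_1)]=y^1,\dots,[X(t_k)]=y^k)$ converges to the corresponding probability for $Y$, for all $y^1,\dots,y^k\in\Omega$. The limiting probabilities sum to one, which proves the theorem.\qed

\section{From finitely many rods to the hydrodynamic limit}

In this section we prove Theorems \ref{t.current} and \ref{t.hydro}. Fix $1<a_-\le a_+$, put $a_0=(1+a_-)/2$ and $a_1=a_++1$, and let $C_0$ be the constant of Proposition \ref{p.apriori}. The accuracy of our estimates is set by a parameter
\[
0<\eta\le\min\big\{\tfrac14,\ \tfrac13(a_--a_0)\big\}.
\]
Constants denoted by $C$ may depend on $a_\pm$, but not on $\eta$, $T$, $\kappa$ or $N$.

\subsection{A tagged particle in the lattice gases}

We first bound the speed of a particle of $Y$ when the initial density is almost constant.

\begin{lem}\label{l.lattice}
Let $p\in[a_-,a_+]$ and $n\ge T\ge2$. Consider $Y$ with $2n$ particles, whose initial spacings over one period are independent geometric variables on $\{1,2,\dots\}$ with means in $[p-2\eta,p+2\eta]$. The length of the ring is their sum, and a full ring does not move. Then
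\[
\ee\big(Y_0(T)-Y_0(0)-(V(p)+C\eta)T\big)^+\le CT^{3/4}.
\]
\end{lem}

\begin{proof}
Let $g_i=Y_{i+1}-Y_i-1$. Let $m_i=m_i(g)$ be the smallest $m\ge1$ with $g_{i+m-1}>0$. For a full ring, set $m_i=2n$ and regard all particles as one cluster of size $2n$. The move to the right whose leftmost particle is $i$ has rate $r^+_{m_i}$. It transfers one unit from $g_{i+m_i-1}$ to $g_{i-1}$.

Independent, identically distributed geometric gaps are invariant. Indeed, a cluster of size $c$ offers one move in each direction for each $m\le c$, and the moves which enter a configuration are the reversals of those which leave it. The total rates in and out are therefore equal, so the uniform distribution is invariant for each value of $\sum_ig_i$. This is the pairwise balance of \cite{SRB}.

The gap process is also attractive. Suppose that $g\le g'$, so that $m_i(g')\le m_i(g)$. Since the rates are nonincreasing in $m$, we can couple the moves at $i$ so that $g'$ moves whenever $g$ does. If $m_i(g')=m_i(g)$, they make the same move. Otherwise $g'$ loses a unit at a place where $g$ vanishes. In both cases the order is preserved. Moves to the left are coupled in the same way.

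We may therefore arrange that $g^-\le g\le g^+$ at all times, where $g^\pm$ are stationary and have geometric spacings of mean $p\pm2\eta$. In particular, the size of the cluster containing a given particle has uniformly bounded moments of every order.

Let $K=\lceil\sqrt T\rceil$, $J=\{0,\dots,K-1\}$ and $S=\sum_{i\in J}Y_i$. Put $\phi(m)=m(r_m^+-r_m^-)$. This is $v_0\mathbf 1_{m=1}$ for ASEP and $v_0m$ for the pushing process. Summing over clusters, the generator $\cL$ of $Y$ satisfies
\[
\cL S=\sum_{i\in J}\phi(m_i(g))+E,\qquad\ee|E|\le C .
\]
The error $E$ comes from the clusters which cross the ends of $J$; such a cluster of size $c$ contributes $O(c^2)$.

Since $\phi$ is monotone, $\phi(m_i(g))\le\phi(m_i(g^*))$ for a fixed choice of $*\in\{-,+\}$. At each fixed time, the variables $\phi(m_i(g^*))$ have mean $V(p\pm2\eta)+O(e^{-n/C})$, and their covariances decay exponentially with distance. Their sum over $J$ thus has variance at most $CK$.

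A cluster of size $c$ which meets $J$ contributes $O(c^3)$ to the rate of quadratic variation of $S$. So the martingale part of $S(T)$ has variance at most $CKT$. Altogether,
\[
\ee\big(S(T)-S(0)-KT(V(p)+C\eta)\big)^+\le CT\sqrt K .
\]
Finally, $Y_0(T)\le S(T)/K$ and $S(0)/K\le Y_K(0)$, while $\ee(Y_K(0)-Y_0(0))\le CK$. Dividing by $K$ proves the lemma.
\end{proof}

\subsection{One step of the evolution}

Next we transfer this estimate to the rods. The point is that $\kappa$ can be chosen independently of $N$.

\begin{prop}\label{p.step}
Let $A=\eta^{-2}$. For every sufficiently large $T$ there are $n$ and $K_0$ with the following property. Suppose that $\kappa,N\ge K_0$, that $X(0)=x$ has all its spacings in $[a_0,a_1]$, and that for some $c\in\rr$ and $p\in[a_-,a_+]$,
\[
x_j\le c+pj+\eta|j|\qquad\text{for }|j|\le n .
\]
Then
\[
\ee\exp\Big(\frac AT\big(X_0(T)-c\big)\Big)\le2e^{A(V(p)+C\eta)} .
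\]
\end{prop}

\begin{proof}
Take $n=\lceil(2C_0+3)T/\eta\rceil$ and $N>2n$. In this proof, an event is \emph{likely} if its probability tends to one as $T\to\infty$, uniformly in $x,c,p$ and in $\kappa,N\ge C_0$.

We construct an auxiliary ring with $2n$ rods. Let $y_0=\lceil c+\eta T\rceil$. Independently of the Brownian motions, choose independent geometric spacings $y_{j+1}-y_j$, with mean $p+2\eta$ for $0\le j<n$ and mean $p-2\eta$ for $-n\le j<0$. By Kolmogorov's inequality it is likely that
\begin{equation}\label{e.good}
\max_{|j|\le n}\big|y_j-y_0-pj-2\eta|j|\big|\le\eta T-1 .
\end{equation}
On this event, let $W$ be BASEP with $2n$ rods on the ring of length $y_n-y_{-n}>2n$. Start it from local equilibrium at $y$, and drive it by $B_{-n},\dots,B_{n-1}$. Then
\[
W_j(0)\ge y_j-\tfrac12\ge x_j+\eta|j|\qquad\text{for }|j|\le n .
\]

We check that the order persists at the two ends. By Proposition \ref{p.apriori}, it is likely that
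\[
X_{\pm n}(t)\le x_{\pm n}+(C_0+1)T\qquad\text{for }t\le T .
\]
Let $\tilde y$ be the periodic sequence obtained by interpolating $y$ linearly between the indices $-n$, $0$ and $n$. By \eqref{e.good}, its spacings lie in $[a_0,a_1]$ and $|\tilde y-y|\le2\eta T$. By Lemma \ref{l.comp}(1), $W$ stays above the solution started from $\tilde y-\lceil2\eta T+1\rceil$. Applying Proposition \ref{p.apriori} to that solution, it is likely that
\[
W_{\pm n}(t)\ge y_{\pm n}-(C_0+2)T\qquad\text{for }t\le T .
\]
As $y_{\pm n}-x_{\pm n}\ge\eta n\ge(2C_0+3)T$, these two events give $X_{\pm n}\le W_{\pm n}$ on $[0,T]$. By Lemma \ref{l.comp}(2), it is therefore likely that $X_0(T)\le W_0(T)$.

For fixed $T$, only finitely many vectors $y-y_0$ satisfy \eqref{e.good} for some $p\in[a_-,a_+]$. So Theorem \ref{t.finite} shows that, conditionally on $y$, the total variation distance between the laws of $[W(T)]$ and $Y(T)$ tends to zero uniformly as $\kappa\to\infty$. Lemma \ref{l.lattice} now implies that
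\[
\varepsilon:=\pp\big(X_0(T)-c>(V(p)+C\eta)T\big)
\]
can be made arbitrarily small, uniformly in $x,c,p,N$, by taking first $T$ and then $K_0$ large.

Finally, $x_0\le c$. For $T\ge2A$, Proposition \ref{p.apriori} and Jensen's inequality give
\[
\ee\exp\Big(\frac{2A}T\big(X_0(T)-c\big)\Big)\le e^{2AC_0}.
\]
By Cauchy--Schwarz, the expectation in the statement is at most $e^{A(V(p)+C\eta)}+\sqrt\varepsilon\,e^{AC_0}$. It remains to take $\varepsilon$ small.
\end{proof}

\subsection{Proof of Theorems \ref{t.current} and \ref{t.hydro}}

We iterate Proposition \ref{p.step} along a macroscopic upper barrier. Call a Lipschitz function $w:[0,\infty)\times\rr\to\rr$ a \emph{barrier} if it has the following two properties.
\begin{enumerate}
\item Its spatial slopes lie in $[a_-,a_+]$, and $w(t,x+1)=w(t,x)+\ell$.
\item There is $C_w$ such that, for every $(t,x)$, one can find $p\in[a_-,a_+]$ and $q\ge V(p)$ with
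\begin{equation}\label{e.touch}
w(s,y)\le w(t,x)+q(s-t)+p(y-x)+C_w\big((s-t)^2+(y-x)^2\big)
\end{equation}
for all $(s,y)$.
\end{enumerate}

\begin{prop}\label{p.iterate}
Fix a barrier $w$ and $\eta$, take $T$ sufficiently large, and put $\lambda=\eta^{-2}/T$. Define
\[
w_k(i)=Nw(kT/N,i/N)+(L/N-\ell)\,i,\qquad h_k(i)=X_i(kT)-w_k(i).
\]
If $\kappa$ and $N$ are large enough and $|L/N-\ell|$ is small enough, then for every deterministic initial condition and every $k\ge0$,
\[
\max_i\ee\,e^{\lambda h_k(i)}\le\exp\Big(\lambda\big(\max_ih_0(i)+C\eta\,kT\big)\Big).
\]
The constant $C$ does not depend on $w$.
\end{prop}

\begin{proof}
Note that $w_k(i+N)=w_k(i)+L$, so $h_k$ is $N$-periodic. Fix $k$ and $i$, and consider the configuration
\[
x_j=w_k(i+j)+\eta\operatorname{dist}(j,N\zz).
\]
Its spacings lie in $[a_0,a_1]$. Take $p$ from \eqref{e.touch} at the point $((k+1)T/N,i/N)$. When $N$ is large and $|L/N-\ell|$ is small, uniformly in $k$ and $i$,
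\[
x_j\le c+pj+\eta|j|\quad\text{for }|j|\le n,\qquad\text{where }c=w_{k+1}(i)-TV(p)+1 .
\]
Let
\[
G=\Big\lceil\sup_{j\in\zz}\big(h_k(i+j)-\eta|j|\big)\Big\rceil .
\]
Then $X_{i+j}(kT)\le x_j+G$ for all $j$. The Markov property, invariance under integer translations, Lemma \ref{l.comp}(1) and Proposition \ref{p.step} give
\begin{equation}\label{e.rec}
\ee\big[e^{\lambda h_{k+1}(i)}\,\big|\,X(kT)\big]\le2e^{\lambda+CA\eta}\,e^{\lambda G}.
\end{equation}

We bound $G$ using only every $D$th rod, where $D=\lceil\eta T\rceil$. If $(l-1)D<j\le lD$, the ordering of the rods gives $h_k(i+j)\le h_k(i+lD)+a_1D$. Since $\lambda\eta D\ge1$, it follows that
\[
e^{\lambda G}\le e^{\lambda((a_1+1)D+1)}\sum_{l\in\zz}e^{-|l|}\,e^{\lambda h_k(i+lD)}.
\]
Insert this in \eqref{e.rec} and write $\Phi_k=\max_i\ee\,e^{\lambda h_k(i)}$. For $T\ge1/\eta$ we have $\lambda D\le2A\eta$, and also $A\eta=1/\eta\ge1$. Therefore
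\[
\Phi_{k+1}\le e^{CA\eta}\,\Phi_k=e^{\lambda C\eta T}\,\Phi_k ,
\]
and the proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.current}]
Take $a_-=a_+=\ell=1/\rho$ and the barrier $w(t,x)=\ell x+V(\ell)t$. Start from $X_i(0)=iL/N$, so that $h_0=0$. Proposition \ref{p.iterate} and Jensen's inequality give
\[
\ee X_0(kT)\le\big(V(\ell)+C\eta\big)kT\qquad\text{for every }k .
\]
Letting $k\to\infty$, we obtain $v(\kappa,N,L)\le V(\ell)+C\eta$. Since $\eta$ is arbitrary, $\limsup v(\kappa,N,L)\le V(\ell)$.

The same bound for the mirror image, which changes the signs of $f$, $v$ and $V$, gives $\liminf v(\kappa,N,L)\ge V(\ell)$. Finally, $\rho V(1/\rho)=j(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hydro}]
We first approximate $u$ by barriers, using the usual inf-convolution \cite{CIL}. The solution $u$ is Lipschitz. For $\delta>0$ let
\[
u^\delta(t,x)=\inf_{s\ge0,\ y\in\rr}\Big\{u(s,y)+\frac{(t-s)^2+(x-y)^2}{2\delta}\Big\}.
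\]
The infimum is attained within distance $C\delta$ of $(t,x)$, and $|u^\delta-u|\le C\delta$. The function $u^\delta$ has the same periodicity and the same bounds on its slopes as $u$.

If $t\ge2C\delta$, a minimizer $(s,y)$ has $s>0$. At that point $u$ is touched from below by a paraboloid with gradient $(q,p)=\delta^{-1}(t-s,x-y)$. Hence $p\in[a_-,a_+]$, and the definition of a viscosity solution gives $q\ge V(p)$. Using the same $(s,y)$ as a competitor at other points gives \eqref{e.touch}, with $C_w=1/(2\delta)$. Thus $w(t,x)=u^\delta(t+2C\delta,x)$ is a barrier, uniformly within $C'\delta$ of $u$.

For this barrier, $\max_ih_0(i)\le(C'\delta+o(1))N$. Apply Proposition \ref{p.iterate}, Markov's inequality and a union bound over $0\le i\le N$ and $k\le t_0N/T$. With probability $1-O(N^2e^{-\lambda\eta N})$, for all such $i$ and $k$,
\[
h_k(i)\le R:=\big\lceil\big(2C'\delta+C\eta t_0+\eta\big)N\big\rceil .
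\]
Whenever $X(kT)\le w_k+R$, the process stays on $[kT,(k+1)T]$ below the solution started from $w_k+R$ at time $kT$. By Proposition \ref{p.apriori}, the probability that some rod in one of these solutions moves by more than $\eta N$ during its time interval is $O(N^2e^{-\eta N})$. Therefore, with probability tending to one,
\[
\sup_{t\le t_0}\ \max_{0\le i\le N}\big(N^{-1}X_i(Nt)-u(t,i/N)\big)\le C\big(\delta+\eta(1+t_0)\big).
\]
As $\delta$ and $\eta$ are arbitrary, this is the required upper bound. The lower bound follows by applying it to the mirror image, since $-u(t,-x)$ solves \eqref{e.hj} with $-V$ in place of $V$.
\end{proof}

\end{document}
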